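# THE RECOVERY OF USUAL QUANTUM MECHANICS FROM QUANTUM SPACETIME

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

In Hartle's generalized quantum theory of spacetime, the usual quantum mechanics of matter is obtained by assuming that the sum over metrics can be done by steepest descents. We replace that assumption by a necessary and sufficient condition, with error bounds. Suppose that geometry decoheres to accuracy $\epsilon$ at some resolution, and that its weights at that resolution are bounded by $b$. Then one distribution of fixed backgrounds reproduces the predictions for all matter of sensitivity $w$, in units of that resolution, with error at most $C(\epsilon+bw)$. The constant depends only on the number of derivatives used to define the resolution. A converse holds, and the dependence on $w$ is optimal. For a finite sum over geometries the error lies between $\epsilon/(1+2\epsilon)$ and $139\epsilon$, and two-level clocks generically detect every failure.

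## 1. Introduction

A quantum theory of spacetime must explain why quantum mechanics on a fixed spacetime works so well. Hartle [1,2] proposed a four-dimensional sum-over-histories theory with no fixed causal structure. He argued that the usual theory emerges when a single classical metric dominates each classical class of geometries and the other classes contribute nothing. That argument supplies no error estimate and no converse. It is also silent when there is no dominant metric, as may be expected near the Planck scale.

Much has been learned since about particular regimes. Expansions about a WKB branch give the Schrödinger equation and its corrections [3]. Environments can decohere different branches [4], and decoherent histories have been constructed in minisuperspace [5]. Classical–quantum limits have been derived for strongly decohered Hamiltonian systems [6]. Exact conditions for the existence of event operators are known when the causal structure is fixed [7]. These results presuppose a semiclassical expansion, a particular model, or a background time order. General measures of approximate decoherence [8,9] control the probability sum rules of the given histories, but do not address the matter that propagates on them.

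This paper gives a criterion that applies to any positive decoherence functional for geometry. The main result, Theorem 2, is the estimate

$$
\text{error of usual quantum mechanics}\ \le\ C\,(\epsilon_L+b_L K/L)\ , \tag{1.1}
$$

together with a converse. Here $\epsilon_L$ and $b_L$ are properties of geometry alone at resolution $1/L$, and $K$ measures the sensitivity of matter to geometry. The distribution of backgrounds is constructed in the proof. To our knowledge no necessary and sufficient condition of this generality has been given before.

The method has two sources. One is the truncation proof of Grothendieck's inequality [10]. The other is the theorem of Alaminos, Extremera and Villena [11] that a bilinear map on a $C^*$-algebra which nearly vanishes on zero products is nearly a function of the product. Oscillatory sums over geometries require norms involving derivatives, and for such norms the latter conclusion fails. The second term in (1.1) measures the failure.

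We take the gravitational decoherence functional as given. Nothing below constructs the sum over four-metrics or shows that our universe satisfies the criterion.

## 2. Generalized Quantum Theory of Geometry and Matter

We specify the three elements of the theory as follows.

**(1)** *Fine-Grained Histories.* These form a set $\Omega$ of four-geometries, with any topologies and causal structures. To say when geometries are close, fix a family of *deformations*. These are curves $s\mapsto g(s)$ in $\Omega$ defined for all real $s$. For example, one could rescale a tetrad by $\exp(sh)$ for a chosen set of fields $h$. The family may be empty.

Fix an integer $k\ge2$. For a functional $u:\Omega\to\mathbb C^d$, let $u^{(j)}$ be its $j$th derivative along a deformation, and put

$$
\|u\|_L=\max_{0\le j\le k}\ L^{-j}\sup |u^{(j)}|\ . \tag{2.1}
$$

The supremum is over all points of all deformations, and over all of $\Omega$ when $j=0$. The dimension $d$ is finite but arbitrary, and no estimate will depend on it.

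**(2)** *Allowed Coarse Grainings.* We are given a space $\mathcal F$ of diffeomorphism-invariant scalar functionals that are $C^k$ along deformations and have finite norm. It contains the constants and is closed under smooth functions of finitely many members. A *class* is an $F\in\mathcal F$ with $0\le F\le1$. Its edges may be unsharp. Two classes are *exclusive* if $FG=0$.

An *ensemble* is a finite family $F_\omega\in\mathcal F$ with probabilities $\pi_\omega$. We identify it with the vector functional $(\sqrt{\pi_\omega}F_\omega)$, so that (2.1) bounds its derivatives in mean square. Averages over $\omega$ are written $\mathbb E$.

**(3)** *Decoherence Functional.* Inserting functionals into the sums over metrics in Eqs. (6.1)–(6.5) of [1] gives a sesquilinear form $D(F,G)$, which we take antilinear in $F$. It includes the boundary conditions and any environment. We assume only

$$
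D(F,F)\ge0\quad\text{for all complex }F\in\mathcal F\ ,\qquad D(1,1)=1\ . \tag{2.2}
$$

The first property holds for Hartle's construction because $D(F,F)$ is a sum of squared amplitudes. For vector functionals set $D(u,v)=\sum_aD(u_a,v_a)$. For ensembles this equals $\mathbb E\,D(F_\omega,G_\omega)$.

Now add a matter system with a final condition of indifference. Its initial state $\psi$ multiplies the gravitational wave function and may depend on the boundary geometry. Summing over a class $c_\beta$ of matter histories at fixed $g$ gives the branch vector $v_\beta[g]=C_\beta[g]\psi$ of usual quantum mechanics. The total amplitude $v=\sum_\beta v_\beta$ has $|v|=1$. The decoherence functional for the matter is then

$$
D(v_{\beta'},v_\beta)/Z(v)\ ,\qquad Z(v)=D(v,v)\ . \tag{2.3}
$$

We allow every functional with $|v|=1$ and components in $\mathcal F$ as a total amplitude, and call it a *unit amplitude*. It has *sensitivity* $K$ if $\|v\|_K\le1$. Suppose, for instance, that the Hamiltonian along each deformation is $H(t)+sV(t)$ with $\int\|V\|dt\le K$. The Dyson series then gives $\|v_\beta\|_K\le1$ for every chain of projections.

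Usual quantum mechanics on a background drawn from a distribution $p$ would replace (2.3) by $p(\langle v_{\beta'},v_\beta\rangle)$. By a *distribution* we mean a positive linear functional on bounded functions with $p(1)=1$, that is, a finitely additive probability measure. If $\Omega$ is compact and the members of $\mathcal F$ are continuous, it can be taken countably additive.

For a final record represented by a projection $\Pi$, the two theories predict

$$
P=\frac{D(\Pi v,\Pi v)}{Z(v)}\ ,\qquad P_p=p(|\Pi v|^2)\ .
$$

The *error of usual quantum mechanics* is

$$
\delta_K=\inf_p\ \sup_{v,\Pi}\ |P-P_p|\ , \tag{2.4}
$$

where $v$ ranges over unit amplitudes of sensitivity $K$. We count the error as 1 if $Z(v)=0$. Note that a single $p$ must serve for all matter systems.

We shall compare $\delta_K$ with two numbers that refer only to geometry:

$$
\epsilon_L=\sup\big|\mathbb E\,D(F_\omega,G_\omega)\big|\ ,\qquad b_L=\sup\ \mathbb E\,D(F_\omega,F_\omega)\ . \tag{2.5}
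$$

The first supremum is over ensembles of exclusive pairs of classes with $\|F\|_L,\|G\|_L\le1$. It measures interference. The second is over all complex ensembles with $\|F\|_L\le1$. It bounds the weights. Every vector functional can be regarded as an ensemble, so $|D(u,v)|\le b_L\|u\|_L\|v\|_L$.

Two simple tools will be used repeatedly.

*The coin.* A two-state label in the matter can select between unit amplitudes, giving $\sqrt q\,v\oplus\sqrt{1-q}\,v'$. The first value of the label has probability

$$
P=\frac{qZ(v)}{qZ(v)+(1-q)Z(v')}\ ,\qquad\text{whereas}\quad P_p=q\ \text{ for every }p\ . \tag{2.6}
$$

*The sandwich form of the Hahn–Banach theorem.* Let $f$ be concave on a convex set of bounded real functions on $\Omega$, with $f(\phi)\le\sup\phi$. Then there is a linear functional $p$, bounded above by $\sup$ on all bounded real functions, with $f\le p$ on that set. Such a $p$ is a distribution.

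## 3. Discrete Geometries

The simplest case is a finite set of geometries $g_1,\dots,g_N$ with no deformations. These could be causal sets, triangulations, or classical solutions. The subscripts $K$ and $L$ can be dropped, and $\mathcal F$ contains all functions. Every class is an average of indicator functions of its level sets. Hence $\epsilon$ is the largest $|D(A,B)|$ over disjoint subsets $A,B\subset\Omega$.

Let $Z_+$ and $Z_-$ be the largest and smallest values of $Z(v)$ over unit amplitudes, and put $\kappa=Z_+/Z_-$. The choice $v=1$ shows that $Z_-\le1\le Z_+$.

**Theorem 1.**

**(a)** *For every $N$,*
$$
\frac{\epsilon}{1+2\epsilon}\le\delta\le139\,\epsilon\ . \tag{3.1}
$$

**(b)** *The best multiplicative accuracy is exactly $\ \min_p\sup_{v,\Pi}P/P_p=\kappa$.*

**(c)** *Let a world line have proper times $\tau(g_1),\dots,\tau(g_N)$ that are linearly independent over the rationals. Suppose that, for every frequency $\nu$, the clock with amplitude $(1,e^{-i\nu\tau})/\sqrt2$ has level probabilities within $\delta_c$ of $1/2$. Then $\delta\le15\,\delta_c$.*

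*Proof.* For $\phi\ge0$ let $f(\phi)$ be the supremum of $D(u,u)$ over $u$ with $|u|^2=\phi$. Direct sums show that $f$ is concave. Adding one component makes $|u|^2$ constant and cannot decrease $D(u,u)$, so $f(\phi)\le Z_+\sup\phi$. The sandwich theorem gives a distribution with
$$D(u,u)\le Z_+\,p(|u|^2)$$
for all $u$. (This is the duality familiar from the robustness of coherence [12].) Therefore $P\le\kappa P_p$.

Conversely, use the coin (2.6) with the two extremal amplitudes. As $q\to0$, $P/P_p\to\kappa$, which proves (b). Now take $q=1/(1+\sqrt\kappa)$ in the coin, and apply $P\le\kappa P_p$ to both $\Pi$ and $1-\Pi$. This gives

$$
\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\le\delta\le1-\frac1\kappa\le Z_+-Z_-\ . \tag{3.2}
$$

If $Z_-=0$, the coin with $q\to0$ gives $\delta=1$, in agreement with $\kappa=\infty$.

Next let $z_\pm$ be the extreme values of $Z(F)$ over scalar phases, $|F|=1$. We claim that

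$$
4\epsilon\le z_+-z_-\le8\pi^2\epsilon\ ,\qquad Z_+-Z_-\le\frac{2}{\pi-2}\,(z_+-z_-)\ . \tag{3.3}
$$

For the first inequality, let $F$ equal $1$ on $A$, $e^{i\alpha}$ on $B$, and a uniformly random common phase elsewhere. The average of $Z(F)$ is a constant plus $2\,\mathrm{Re}\,[e^{i\alpha}D(A,B)]$. Now vary $\alpha$.

For the second, let $S$ be a uniformly random subset of $\Omega$. Then
$$
Z(F)-\mathrm{Tr}\,D=4\,\mathbb E\,D(F1_S,F1_{S^c})\ ,\qquad 
F=\tfrac12\int_0^{2\pi}e^{i\alpha}\,1_{\{\mathrm{Re}(e^{-i\alpha}F)>0\}}\,d\alpha\ .
$$
Together these give $|Z(F)-\mathrm{Tr}\,D|\le4\pi^2\epsilon$.

The last inequality in (3.3) is a case of the symmetric Grothendieck inequality. We recall a short Gaussian argument, which goes back to Rietz [13]. Let $X=\sum_a\xi_av_a$, with $\xi_a$ independent standard complex Gaussians. Then $X/|X|-\frac{\sqrt\pi}{2}X$ is uncorrelated with every $\xi_a$ and has variance $1-\pi/4$ at each geometry. Its covariance is therefore $1-\pi/4$ times the Gram matrix of some unit amplitude $v'$. It follows that
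$$
\tfrac\pi4Z(v)+\big(1-\tfrac\pi4\big)Z(v')=\mathbb E\,Z(X/|X|)\in[z_-,z_+]\ .
$$
Taking $v$ extremal gives
$$\tfrac\pi4Z_++\big(1-\tfrac\pi4\big)Z_-\le z_+\ ,\qquad \tfrac\pi4Z_-+\big(1-\tfrac\pi4\big)Z_+\ge z_-\ .$$
Subtraction proves the claim.

The upper bound in (a) follows from (3.2), (3.3) and $16\pi^2/(\pi-2)<139$. For the lower bound, $\kappa\ge1+Z_+-Z_-\ge1+4\epsilon$. The left side of (3.2) is then at least $4\epsilon/(\sqrt{1+4\epsilon}+1)^2\ge\epsilon/(1+2\epsilon)$.

For (c), we may assume $\delta_c\le1/15$. By Kronecker's theorem the functions $e^{-i\nu\tau}$ are dense among all phases on $\Omega$. The clock's upper level has probability $Z/(1+Z)$, where $Z=Z(e^{-i\nu\tau})$. Hence $z_+-z_-\le8\delta_c/(1-4\delta_c^2)$. Equations (3.2) and (3.3) then give $\delta\le15\delta_c$. ∎

Part (c) shows that the necessity of decoherence does not depend on exotic couplings. Ordinary clocks, of the kind considered in [14], suffice, although the frequencies needed may be very high.

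It is essential that $\epsilon$ refers to unions of geometries. Let $s_i=\pm1$ with $\sum_is_i=0$, and take $D_{ij}=(\delta_{ij}-s_is_j/N)/N$. Each normalized interference $|D_{ij}|/\sqrt{D_{ii}D_{jj}}$ equals $1/(N-1)$, so the pairwise criterion of [8] holds arbitrarily well. Yet $Z(s)=0$. A two-level system with amplitude $(1,s)/\sqrt2$ is never found in its upper level, although every fixed background predicts probability $1/2$. The corresponding failure of pairwise criteria for the sum rules was noted in [9].

## 4. Continuous Geometries

A continuous family of geometries will generally not decohere at arbitrarily fine resolution. Nor will the matter amplitude be constant on the classes that do decohere. The following theorem handles both difficulties. From here on, $C$ denotes constants that depend only on $k$.

**Theorem 2.**

**(a)** *Suppose $b_L<\infty$ and $0<K\le L$. There is a distribution $p$ such that*
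$$
\big|D(u,v)-p(\langle u,v\rangle)\big|\le C\,(\epsilon_L+b_LK/L) \tag{4.1}
$$
*whenever $\|u\|_K,\|v\|_K\le1$. Moreover $\delta_K\le C(\epsilon_L+b_LK/L)$.*

**(b)** *Conversely, if $\delta_L\le1/4$, then $b_L\le C$ and $\epsilon_L\le C\delta_L$.*

**Corollary.** *Along a sequence of theories, $\delta_K\to0$ for every $K$ if and only if $\epsilon_L\to0$ for every $L$ and $\limsup b_L$ is bounded independently of $L$.*

The corollary follows from (b) in one direction, and from (a) with $L\to\infty$ in the other. Equation (4.1) covers the whole decoherence functional of matter, including its off-diagonal elements. On each background the matter has its usual states on spacelike surfaces, with unitary evolution and reduction.

We prove (a) in three steps. Rescale $s$ so that $L=1$, and write $w=K/L$, $\epsilon=\epsilon_L$ and $b=b_L\ge1$. Put

$$
\Delta(u,v)=D(u,v)-D(1,\langle u,v\rangle)\ ,\qquad
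n(u)=\max\Big(\sup|u|,\ w^{-1}\max_{1\le j\le k}\sup|u^{(j)}|\Big)\ .
$$

Then $\|u\|_1\le n(u)\le\|u\|_w$. The first two steps establish

$$
|\Delta(u,v)|\le C(\epsilon+bw)\,n(u)\,n(v)\ . \tag{4.2}
$$

**Step 1: Reduction to bounded ensembles.** It suffices to treat real $u$ and $v$. Let $\Gamma$ be the supremum of $|\Delta(u,v)|$ over real functionals of all dimensions with $n(u),n(v)\le1$. It is finite because $b$ is.

Given such $u$ and $v$, choose independent random signs $\xi_a$ and form the ensembles
$$X=\sum_a\xi_au_a\ ,\qquad Y=\sum_a\xi_av_a\ .$$
Then $\Delta(X,Y)=\Delta(u,v)$ and $n(X),n(Y)\le1$. Khintchine's inequality states that $\mathbb E(\sum_a\xi_ac_a)^{2m}\le(2m-1)!!\,|c|^{2m}$. Thus, at each geometry, the $L^m$ norms of $X,Y$ are at most $C$, and those of their derivatives are at most $Cw$, for $m\le4k$.

For $R\ge1$ choose a smooth function $\chi$ with $\chi(x)=x$ for $|x|\le R$ and $|\chi|\le2R$. Its derivatives of orders $1$ to $k$ can be bounded independently of $R$. Put
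$$A=\chi(X)\ ,\qquad B=\chi(Y)\ ,\qquad A'=X-A\ ,\qquad B'=Y-B\ .$$

By the chain rule, the $j$th derivative of any $f(X)$ is a sum of terms

$$
f^{(m)}(X)\,X^{(j_1)}\cdots X^{(j_m)}\ ,\qquad j_i\ge1\ ,\quad j_1+\dots+j_m=j\ . \tag{4.3}
$$

Now $A'$ and its derivatives vanish where $|X|\le R$, and $|A'|\le3|X|$ elsewhere. At each geometry the event $|X|>R$ has probability at most $R^{-2}$. Hölder's inequality applied to (4.3) therefore gives $n(A')\le CR^{-1/2}$, and likewise for $B'$.

Fix $R$, depending only on $k$, so that $n(A'),n(B')\le1/4$. Then $n(A)\le5/4$. From
$$\Delta(X,Y)=\Delta(A,B)+\Delta(A',Y)+\Delta(A,B')$$
we obtain

$$
|\Delta(u,v)|\le|\Delta(A,B)|+\tfrac9{16}\,\Gamma\ . \tag{4.4}
$$

It remains to bound $\Delta(A,B)$. Every member of these two ensembles takes values in $[-2R,2R]$.

We record one more consequence of (4.3) and the moment bounds. Suppose the derivatives of $f$ of orders $0$ to $k$ are bounded by $M$. Then, uniformly in $t$ and for $a=w$ or $2w$,

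$$
\big\|f\big((A-t)/a\big)\big\|_1\le CM\ ,\qquad \big\|f\big((A-t)/a\big)\,B\big\|_1\le CM\ . \tag{4.5}
$$

Indeed, each derivative of $X$ supplies a factor $w$ that cancels a factor $1/a$.

**Step 2: Decomposition into exclusive classes.** For smooth functions $f,\tilde f$ of one variable, define
$$
T(f,\tilde f)=\mathbb E\,D\big(\overline{f(A)},\ \tilde f(A)B\big)\ .
$$
This bilinear form is continuous in the $C^k$ norms on $[-2R,2R]$. By the Schwartz kernel theorem it is a compactly supported generalized function of two variables $(x,x')$. Its value on the function $x-x'$ is $\Delta(A,B)$.

Choose a smooth step $0\le\theta\le1$ that vanishes for $x\le0$ and equals 1 for $x\ge1$. Define

$$
m_a(x-x')=\int dt\left[\theta\Big(\frac{x-t}{a}\Big)\theta\Big(\frac{t-x'}{a}\Big)-\theta\Big(\frac{t-x}{a}\Big)\theta\Big(\frac{x'-t}{a}\Big)\right]. \tag{4.6}
$$

This is a smooth odd function with $m_a(y)=a\,m_1(y/a)$. For $y\ge2a$ it equals $y-c_0a$, where $c_0=2\int_0^1(1-\theta)$. The constant cancels in the combination $2m_w-m_{2w}$, so

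$$
y=2m_w(y)-m_{2w}(y)+w\,\rho(y/w)\ , \tag{4.7}
$$

where $\rho$ is a fixed smooth function supported in $[-4,4]$. We apply $T$ to each term.

On $[-3R,3R]^2$ only $|t|\le3R$ contributes to (4.6). For each $t$, the ensembles $\theta((A-t)/a)$ and $\theta((t-A)/a)$ consist of exclusive pairs of classes. Write
$$B=4R\cdot\frac{B+2R}{4R}-2R\ .$$
The fraction lies in $[0,1]$, so multiplication by it preserves exclusive pairs. By (4.5), all these ensembles are admissible in the definition of $\epsilon$ after division by $C$. The first two terms of (4.7) therefore contribute at most $C\epsilon$.

For the last term use the Fourier representation
$$
\rho\big((x-x')/w\big)=\int dr\,\hat\rho(r)\,e^{irx/w}e^{-irx'/w}\ .
$$
By (4.5) and the definition of $b$,
$$\big|T(e^{irx/w},e^{-irx'/w})\big|\le Cb\,(1+|r|)^{2k}\ .$$
Since $\hat\rho$ decreases rapidly, this term contributes at most $Cbw$. Both integrals converge with all derivatives on compact sets, so $T$ may be taken inside them.

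Thus $|\Delta(A,B)|\le C(\epsilon+bw)$. Taking the supremum in (4.4) proves (4.2).

**Step 3: The distribution of backgrounds.** For real $\phi$ let $q(\phi)=\mathrm{Re}\,D(1,\phi)$. This is the quasi-probability of Goldstein and Page [15]. We show that it is nearly positive.

Suppose $\|\phi\|_w\le1$, and put
$$\Phi=\sup\phi-\phi+w^2\ ,\qquad\text{so that}\quad w^2\le\Phi\le3\ .$$
Along any deformation, $\Phi\ge0$ and $|\Phi''|\le w^2$ on the whole real line. Taylor's inequality then gives $|\Phi'|^2\le2w^2\Phi$. Since also $|\Phi^{(j)}|\le w^j$ and $\Phi\le3$, we have
$$
|\Phi^{(j)}|\le Cw^j\,\Phi^{1-j/2}\ ,\qquad1\le j\le k\ .
$$
Let $H=\sqrt\Phi$. By (4.3), $|H^{(j)}|\le Cw^j\Phi^{(1-j)/2}\le Cw$, so $n(H)\le C$. Positivity of $D$ and (4.2) now give
$$
q(\Phi)=D(H,H)-\mathrm{Re}\,\Delta(H,H)\ge-C(\epsilon+bw)\ .
$$
Because $w^2\le bw$, it follows that
$$q(\phi)\le\sup\phi+\eta\ ,\qquad \eta=C(\epsilon+bw)\ .$$

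Apply the sandwich theorem to $q-\eta$ on the convex set of real $\phi$ with $\|\phi\|_w\le1$. That set is symmetric under $\phi\to-\phi$, so the resulting distribution satisfies $|q(\phi)-p(\phi)|\le\eta$ on it. The imaginary part of $D(1,\phi)$ is controlled by (4.2), since $2i\,\mathrm{Im}\,D(1,\phi)=-\Delta(\phi,1)$.

If $\|u\|_w,\|v\|_w\le1$, the real and imaginary parts of $\langle u,v\rangle$ have norm $\|\cdot\|_w$ at most $2^k$. Combining these estimates with (4.2) proves (4.1).

Finally, let $\eta'$ be the right side of (4.1), and apply (4.1) to $v$ and to $\Pi v$. If $\eta'\le1/2$, then $|P-P_p|\le2\eta'/(1-\eta')\le4\eta'$. Otherwise the bound on $\delta_K$ is trivial. This proves (a).

**The converse.** Let $v$ be a unit amplitude of sensitivity $L$. Use the coin (2.6) with $v'=1$ and $q=1/2$. It gives $|Z/(1+Z)-1/2|\le\delta_L$, where $Z=Z(v)$. For $\delta_L\le1/4$ this implies

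$$
Z(v)\le3\ ,\qquad|Z(v)-1|\le8\delta_L\ . \tag{4.8}
$$

By the chain rule there is a $c>0$, depending only on $k$, with the following property. Whenever $\|u\|_L\le2$,
$$
\tilde u=cu\oplus(1-c^2|u|^2)^{1/2}
$$
is a unit amplitude of sensitivity $L$. Positivity gives $c^2D(u,u)\le Z(\tilde u)\le3$. Hence $b_L\le3/c^2$.

Now let $F,G$ be ensembles admitted in the definition of $\epsilon_L$, and put $u_\pm=F\pm e^{i\alpha}G$. Exclusivity gives $|u_+|=|u_-|$ at every geometry. The last components of $\tilde u_\pm$ are therefore the same, and
$$
Z(\tilde u_+)-Z(\tilde u_-)=4c^2\,\mathrm{Re}\,[e^{i\alpha}D(F,G)]\ .
$$
Equation (4.8) yields $\epsilon_L\le4\delta_L/c^2$. ∎

Unlike Theorem 1(c), this converse uses all unit amplitudes, including those that arise from non-local couplings to geometry. The sufficiency statement (a) applies to any given matter system of sensitivity $K$, local or not.

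## 5. Saddle Points and Gravitons

**(1)** *Steepest descents.* Consider the sum over one classical class of geometries. Write
$$D(F,G)=\sum_f\mu_f\,\overline{\Lambda_fF}\,\Lambda_fG\ ,$$
where $f$ labels boundary conditions, $\Lambda_f1=1$, and the $\mu_f$ are probabilities. A quantitative form of the hypothesis in [1] is that a real metric $g_f$ dominates:
$$|\Lambda_fF-F(g_f)|\le\zeta\|F\|_L\ .$$
The same bound holds for vector functionals, by taking the component along an arbitrary unit vector. Hence $b_L\le(1+\zeta)^2$ and $\epsilon_L\le2\zeta+\zeta^2$. Hartle's situation is thus a special case of the criterion.

**(2)** *Gravitons in an arbitrary state.* Let $x\in\mathbb R^N$ be gauge-invariant averages of the linearized metric over a region of size $R_0$. Take the deformations to be straight lines of unit speed, and put $\lambda=\ell_P^2/R_0^2$.

In this free theory, inserting $e^{iJ\cdot x}$ in the sum over histories gives the operator $e^{iJ\cdot\hat x}$ times a phase quadratic in $J$. That phase and the commutators of the $\hat x$ are both proportional to $\lambda$. So $D(u,v)$ is the expectation value of the Weyl operator with symbol
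$$
e^{i\lambda Q(\partial_x,\partial_{x'})}\,\langle u(x),v(x')\rangle\big|_{x'=x}\ ,
$$
for a fixed real quadratic form $Q$.

Rescale $x$ by $L$, and suppose $\lambda'=\lambda L^2\le1$. The multiplier $(e^{i\lambda'Q}-1)/\lambda'$, divided by a high power of $1+|J|^2+|J'|^2$, has a uniformly integrable Fourier transform. For $k$ large enough, depending on $N$, the symbol therefore equals $\langle u,v\rangle+O(\lambda')$, together with any prescribed number of derivatives. The Calderón–Vaillancourt theorem [16] bounds a Weyl operator by finitely many derivatives of its symbol. Consequently
$$
b_L\le C'\ ,\qquad\epsilon_L\le C'\lambda L^2\ ,
$$
where $C'$ depends on the chosen averages but not on the state.

With $L=(K/\lambda)^{1/3}$, Theorem 2 gives $\delta_K\le C'(\lambda K^2)^{1/3}$ for $\lambda K^2\le1$, after enlarging $C'$. We do not claim that this exponent is best. The point is that the criterion holds in *every* graviton state, including those with no dominant metric.

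**(3)** *A complex saddle.* The term $K/L$ in Theorem 2 cannot be improved. Take $\Omega=\mathbb R$, with translations as deformations, and
$$D(F,G)=\overline{\Lambda F}\,\Lambda G\ ,\qquad \Lambda F=F(0)-iF'(0)/L\ .$$
This is the first-order effect of a saddle at the complex point $-i/L$.

Of two exclusive classes, one vanishes at the origin. Being non-negative, it has zero derivative there too. Hence $\epsilon_L=0$, and clearly $b_L\le4$. But $\Lambda e^{iKg}=1+K/L$. For the clock $(1,e^{iKg})/\sqrt2$ with $K\le L$, Eq. (2.6) then gives
$$
\delta_K\ge\frac{(1+K/L)^2-1}{2\,[(1+K/L)^2+1]}\ge\frac{3K}{10L}\ .
$$
Even exact decoherence does not by itself yield usual quantum mechanics.

**(4)** *The need for ensembles.* On $\mathbb R^N$, with straight lines of unit speed as deformations, take
$$D(F,G)=\overline{F(0)}G(0)+\overline{\nabla F(0)}\cdot\nabla G(0)\ .$$
As in (3), $\epsilon_1=0$. A single functional with $\|F\|_1\le1$ has weight at most 3.

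Now take $N$ two-level systems in equal superpositions, the $j$th evolved by $\exp(iKg_j\sigma_z/\sqrt k)$. Khintchine's inequality shows that their joint amplitude has sensitivity $K$. Its weight is $1+NK^2/k$, so the coin gives an error approaching $1/2$ as $N\to\infty$. A bound independent of $N$ would therefore be false if (2.5) used only single functionals.

## 6. Conclusions

The table collects the results.

| Fine-grained histories | Information about geometry | Error of usual quantum mechanics |
|---|---|---|
| Any finite set | Interference $\epsilon$ | $\epsilon/(1+2\epsilon)\le\delta\le139\epsilon$ |
| Finite set, generic proper times | Clock error $\delta_c$ | $\delta\le15\delta_c$ |
| Any set with deformations | $\epsilon_L$ and $b_L$ | $\delta_K\le C(\epsilon_L+b_LK/L)$, with converse |
| Averaged gravitons, any state | $\lambda=\ell_P^2/R_0^2$ | $\delta_K\le C'(\lambda K^2)^{1/3}$ |
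| Complex saddle at distance $1/L$ | Exact decoherence | $\delta_K\ge3K/10L$ |

The statement that usual quantum mechanics holds when geometry behaves classically now has a precise form. Geometry must decohere, with bounded weights, at a resolution finer than the one to which the matter is sensitive. It need not be dominated by a saddle point or obey Einstein's equation.

The constants in Theorem 2 do not depend on the topologies, the causal structures, the number of gravitational variables, or the size of the matter system. They do depend on $k$, and an oscillatory sum over many variables may require a large $k$ for $b_L$ to be finite. Computing $\epsilon_L$ and $b_L$ in a non-perturbative theory of four-dimensional gravity remains open.
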